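# A SHORT PROOF OF THE CARTER–POLLARD REFINEMENT OF TUSNÁDY'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

Carter and Pollard sharpened Tusnády's inequality by means of a normal approximation to symmetric Binomial tails that holds across the whole range. We prove their approximation by writing one integral in two ways and bounding each integrand by a Gaussian function. The argument needs no truncation and no Taylor remainders. It gives explicit constants and removes a logarithm from the error. We also derive their expansion for the cutpoints of the quantile coupling, with a correction that is needed near the median.

**1. Introduction.** The strong approximation of Komlós, Major and Tusnády (1975) rests on a comparison between a $\mathrm{Bin}(n,1/2)$ variable $X$ and a normal variable with the same mean and variance. Write $\phi$ for the standard normal density and $\bar\Phi$ for its upper tail. The quantile coupling of the two variables is determined by the cutpoints $\beta_k=n/2+z_k\sqrt n/2$, where

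$$\mathbb P\{X\ge k\}=\bar\Phi(z_k)\qquad\text{for }k=1,\dots,n.$$

In these terms, the inequality of Tusnády (1977) reads

$$k-1\le\beta_k\le\tfrac32n-\sqrt{2n(n-k)}\qquad\text{for }n/2\le k\le n.\tag{1}$$

Bretagnolle and Massart (1989) and Massart (2002) gave proofs based on estimates for individual Binomial probabilities.

Carter and Pollard (2004) obtained an approximation to the tail probability that improves on (1), apart from constants. Building on Peizer and Pratt (1968) and Molenaar (1970), they started from the beta integral

$$\mathbb P\{X\ge k\}=n\binom{n-1}{k-1}\int_0^{1/2}t^{k-1}(1-t)^{n-k}\,dt,\tag{2}$$

both sides of which give the probability that the $k$th smallest of $n$ independent uniforms on $(0,1)$ is at most $1/2$. Most of their work goes into the lower bound. It involves truncating the integral, controlling a third derivative, comparing normal tails at three points and tuning the level of truncation.

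Several related bounds are available. McKay (1989) approximated a general Binomial tail by a point probability times Mills' ratio, with uniform relative error $O(n^{-1/2})$ in the symmetric case. Our formula (13) has the same shape. Zubkov and Serov (2012), following Alfers and Dinges (1984), used (2) to prove universal inequalities that locate each Binomial quantile to within one lattice step. Ouimet (2020) obtained a finer coupling for large $n$, for normal deviates up to $\sqrt{\log n}$. None of these bounds has both the range and the precision of the Carter–Pollard theorem, for which we know of no earlier proof other than the original.

The only results that we quote are (2) and Stirling's formula [Feller (1968), Section II.9],

$$m!=\sqrt{2\pi m}\,(m/e)^me^{\lambda_m}\qquad\text{with }\frac1{12m+1}\le\lambda_m\le\frac1{12m}\text{ for }m\ge1.\tag{3}$$

We keep the notation of Carter and Pollard, adding the abbreviation $x$. For $n/2<k\le n-1$, put

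$$N=n-1,\qquad K=k-1,\qquad\varepsilon=\frac{2K-N}{N},\qquad x=\varepsilon\sqrt N.$$

Then $N/2\le K\le N-1$ and $0\le\varepsilon<1$. The function

$$\gamma(\varepsilon)=\frac{(1+\varepsilon)\log(1+\varepsilon)+(1-\varepsilon)\log(1-\varepsilon)-\varepsilon^2}{2\varepsilon^4}=\sum_{j=0}^\infty\frac{\varepsilon^{2j}}{(2j+3)(2j+4)}$$

increases from $\gamma(0)=1/12$ to $\gamma(1)=\log2-1/2<1/5$.

THEOREM 1. *For $n\ge3$ and $n/2<k\le n-1$,*

$$\mathbb P\{X\ge k\}=\bar\Phi(\varepsilon\sqrt N)\exp(A_n(\varepsilon)),$$

*where*

$$A_n(\varepsilon)=-N\varepsilon^4\gamma(\varepsilon)-\tfrac12\log(1-\varepsilon^2)-\lambda_{n-k}+r_k\qquad\text{and}\qquad-\tfrac16\le Nr_k\le1.$$

This contains Theorem 1 of Carter and Pollard, which asserts $-C\log N\le Nr_k\le C$ for $n\ge28$ and an unspecified $C$. The order $1/N$ cannot be improved: at $\varepsilon=0$ both tails equal $1/2$, so that $r_k=\lambda_{N/2}\sim1/(6N)$.

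The cutpoints are described by the function $S(\varepsilon)=\sqrt{1+2\varepsilon^2\gamma(\varepsilon)}$. Because $S-1=2\varepsilon^2\gamma/(S+1)$, the bounds on $\gamma$ give

$$\varepsilon^2/14\le S(\varepsilon)-1\le\varepsilon^2/5.\tag{4}$$

If $\varepsilon=0$ then $z_k=0$. The next theorem covers the other values.

THEOREM 2. *For $n/2<k\le n-1$ with $\varepsilon>0$,*

$$z_k=xS(\varepsilon)+\frac{\log(1-\varepsilon^2)}{2xS(\varepsilon)}+\theta_k\qquad\text{with }N|\theta_k|\le3(1+x).\tag{5}$$

*If $2\lambda_{n-k}$ is added to the numerator of the fraction, the resulting remainder $\theta_k^*$ satisfies*

$$-4(1+x)-\frac1{3x}\le N\theta_k^*\le3(1+x)-\frac1{9x}.\tag{6}$$

Theorem 2 of Carter and Pollard states that $-C'(1+x)\le N\theta_k^*\le C'(x+\log N)$. Inequality (6) gives their upper bound everywhere, without the logarithm. It gives their lower bound on every range where $x$ stays away from zero. It also shows that this restriction is necessary, so that *the lower bound as printed is false near the median*.

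The failure can be checked directly. Take $n$ even and $k=n/2+1$, so that $x=N^{-1/2}$. Then

$$\tfrac12-\bar\Phi(z_k)=\tfrac12\mathbb P\{X=n/2\}\sim(2\pi n)^{-1/2},$$

whence $z_k\sim n^{-1/2}$. The approximation that includes $\lambda_{n-k}$ is asymptotic to $\frac76n^{-1/2}$, and so $N\theta_k^*\to-\infty$. The slip occurs in their Section 5.1, where $\lambda_{n-k}/x$ is treated as $O(1/N)$. Deleting that term, as in (5), repairs the statement.

The improvement of (1) is unaffected, and it too loses its logarithm. We show in Section 5.3 that, for positive constants $C_1,\dots,C_4$, all $n\ge1$ and $n/2\le k\le n$,

$$-\frac{C_1}{\sqrt n}+C_2\frac{|k-n/2|^3}{n^2}\le\beta_k-k+\frac12\le\frac{C_3}{\sqrt n}+C_4\frac{|k-n/2|^3}{n^2}.\tag{7}$$

**2. Outline of the method.** Put $t=(1-s)/2$ in (2), and note that $K=N(1+\varepsilon)/2$ and $N-K=N(1-\varepsilon)/2$. With $p=\binom NK2^{-N}$, we get

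$$\mathbb P\{X\ge k\}=\frac n2\,pI,\qquad\text{where }I=\int_0^1(1-s^2)^{N/2}\Big(\frac{1-s}{1+s}\Big)^{N\varepsilon/2}ds.\tag{8}$$

Now substitute $s=\tanh u$, the $z$-transformation of Fisher (1921). Both $1-s^2$ and $ds/du$ equal $(\cosh u)^{-2}$, and $(1-s)/(1+s)=e^{-2u}$. Therefore

$$I=\int_0^\infty(\cosh u)^{-(N+2)}e^{-N\varepsilon u}\,du.\tag{9}$$

The integrand in (8) lies everywhere below a Gaussian function with variance $1/N$. That is the upper bound of Carter and Pollard. The new observation is that the integrand in (9) lies everywhere *above* a Gaussian function with variance $1/(N+2)$. The two bounds agree up to a factor $1+O(1/N)$, and Stirling's formula for $p$ then gives Theorem 1.

For Theorem 2 we evaluate $-\log\bar\Phi$ at the proposed approximation to $z_k$ and subtract the result from $-\log\bar\Phi(z_k)$. The large terms cancel exactly. One estimate for the remaining terms serves for all $k$.

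**3. Tails of the normal distribution.** Mills' ratio has the familiar representation

$$R(t):=\frac{\bar\Phi(t)}{\phi(t)}=\int_0^\infty\frac{\phi(t+u)}{\phi(t)}\,du=\int_0^\infty e^{-tu-u^2/2}\,du.\tag{10}$$

Thus $R$ is decreasing and, by a change of scale,

$$\int_0^\infty e^{-au^2/2-bu}\,du=\frac{R(b/\sqrt a)}{\sqrt a}\qquad\text{for }a>0.\tag{11}$$

Theorem 1 needs nothing more. For Theorem 2 we follow Carter and Pollard in working with

$$\Psi(t):=-\log\bar\Phi(t)=\tfrac12t^2-\log R(t)+\log\sqrt{2\pi}.$$

LEMMA 1. *For $v,y>0$ and $z\ge0$:*

(i) $|\log(R(v)/R(y))|\le|\log(v/y)|$;

(ii) $|\Psi(z)-\Psi(v)|\ge|z-v|\max(3/4,\,v/2)$.

PROOF. For $t>0$, rescaling (10) gives $tR(t)=\int_0^\infty\exp(-u-u^2/(2t^2))\,du$, which is increasing in $t$ and at most 1. Hence $y/v\le R(v)/R(y)\le1$ when $v\ge y$, and (i) follows by symmetry.

For $t\ge0$, the derivative $\Psi'(t)=1/R(t)$ is at least $1/R(0)=\sqrt{2/\pi}>3/4$, and it is also at least $t$. Integrate each bound between $v$ and $z$, using $|z^2-v^2|\ge|z-v|v$, to get (ii). □

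**4. Details of the proof for Theorem 1.** In (8) use the inequalities $1-s^2\le e^{-s^2}$ and $(1-s)/(1+s)\le e^{-2s}$. In (9) use $\cosh u\le e^{u^2/2}$. All three are immediate from power series. They give

$$\int_0^\infty e^{-(N+2)u^2/2-N\varepsilon u}\,du\le I\le\int_0^\infty e^{-Ns^2/2-N\varepsilon s}\,ds.$$

Evaluate both integrals by (11). Because $R$ is decreasing and $N\varepsilon/\sqrt{N+2}\le x$,

$$\frac{R(x)}{\sqrt{N+2}}\le I\le\frac{R(x)}{\sqrt N}.\tag{12}$$

Since $n=N+1\ge\sqrt{N(N+2)}$, it follows from (8) that

$$\mathbb P\{X\ge k\}=\kappa\,\frac{\sqrt N}2\,p\,R(x)\qquad\text{with }1\le\kappa\le1+\frac1N.\tag{13}$$

By Stirling's formula (3) and the definition of $\gamma$,

$$\begin{aligned}\frac{\sqrt N}2\,p&=\frac{\exp(\lambda_N-\lambda_K-\lambda_{n-k})}{\sqrt{2\pi(1-\varepsilon^2)}\,(1+\varepsilon)^K(1-\varepsilon)^{N-K}}\\&=\phi(x)\exp\big(-N\varepsilon^4\gamma(\varepsilon)-\tfrac12\log(1-\varepsilon^2)-\lambda_{n-k}+\lambda_N-\lambda_K\big).\end{aligned}$$

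As $\phi(x)R(x)=\bar\Phi(x)$, equality (13) is the asserted formula, with

$$r_k=\log\kappa+\lambda_N-\lambda_K.$$

Here $0\le\log\kappa\le1/N$. Also $-1/(6N)\le\lambda_N-\lambda_K\le0$, by (3) and $N/2\le K\le N-1$. Theorem 1 is proved. □

**5. Details of the proof for Theorem 2.** Write

$$w=xS(\varepsilon),\qquad L=-\tfrac12\log(1-\varepsilon^2),\qquad v=w-L/w,$$

so that $\theta_k=z_k-v$. We measure all errors against

$$\delta:=\frac1N+\frac{\varepsilon^2}2=\frac{1+x^2/2}N.$$

5.1. *The bound for $\theta_k$.* Let

$$q=\frac1{N(1-\varepsilon^2)}=\frac1{2(n-k)(1+\varepsilon)}.$$

Then $1/N\le q\le1/2$, and so $q=1/N+\varepsilon^2q\le\delta$. Also

$$L\le\sinh L=\frac{\varepsilon^2}{2\sqrt{1-\varepsilon^2}}=\tfrac12\varepsilon x\sqrt q.$$

Together with (3) and $w\ge x$, these facts give

$$\lambda_{n-k}\le\frac q3\le\frac\delta3,\qquad\frac Lw\le\frac{\varepsilon\sqrt q}2,\qquad\frac L{w^2}\le\frac12\sqrt{\frac qN}\le\frac q2.\tag{14}$$

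By (4), the ratio $v/x=S(\varepsilon)(1-L/w^2)$ therefore lies between $1-q/2$ and $1+\varepsilon^2/5$. In particular,

$$v\ge\tfrac34x\qquad\text{and}\qquad|\log(v/x)|\le\max(2q/3,\,\varepsilon^2/5)\le\tfrac23\delta.\tag{15}$$

Because $w^2-x^2=2N\varepsilon^4\gamma(\varepsilon)$, Theorem 1 says that

$$\Psi(z_k)-\Psi(x)=\tfrac12(w^2-x^2)-L+\lambda_{n-k}-r_k.$$

On the other hand, expanding $v^2$ in the formula for $\Psi$ gives

$$\Psi(v)-\Psi(x)=\tfrac12(w^2-x^2)-L+\frac{L^2}{2w^2}-\log\frac{R(v)}{R(x)}.$$

Subtract, and apply Lemma 1(i), (14), (15) and $|r_k|\le1/N$:

$$|\Psi(z_k)-\Psi(v)|\le\lambda_{n-k}+|r_k|+\frac{L^2}{2w^2}+\Big|\log\frac vx\Big|\le\Big(\frac13+1+\frac18+\frac23\Big)\delta=\frac{17}8\delta.$$

We have $z_k\ge0$ because $k>n/2$. Lemma 1(ii) and $v\ge3x/4$ now yield

$$N|\theta_k|\le\frac{17}8\cdot\frac{1+x^2/2}{\frac34\max(1,x/2)}\le\frac{17}6(1+x),$$

which proves (5).

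5.2. *The bound for $\theta_k^*$.* By definition, $\theta_k^*=\theta_k-\lambda_{n-k}/w$. Since $n-k\le N/2$, inequalities (3) and (14) give $1/(7N)\le\lambda_{n-k}\le\delta/3$. From (4) we have $x\le w\le6x/5$. Hence

$$\frac1{9x}\le\frac{N\lambda_{n-k}}w\le\frac1{3x}+\frac x6,$$

and (6) follows from (5). Theorem 2 is proved. □

5.3. *Inequality (7).* Suppose first that $n/2<k<n$. By (14), $L/w\le\delta$, so that (5) gives $z_k=xS(\varepsilon)+O(\delta)$. This also holds when $\varepsilon=0$. Thus, uniformly in $k$,

$$2\big(\beta_k-k+\tfrac12\big)=\sqrt n\,z_k-\sqrt N\,x=\sqrt n\,x\,(S(\varepsilon)-1)+O\Big(\frac{1+x^2}{\sqrt n}\Big).$$

By (4), the main term lies between two positive multiples of $x^3/\sqrt n$. The inequality $x^2\le\eta x^3+\eta^{-2}$, for a small fixed $\eta>0$, absorbs the $x^2$ in the error. We obtain (7) with $x^3/\sqrt n$ in place of $d^3/n^2$, where $d=k-n/2$. The two forms are equivalent up to constants, because $x\sqrt N=2d-1$ and $d^3-1\le(2d-1)^3\le8d^3$.

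For $k=n/2$, symmetry shows that $\beta_k-k+1/2$ is the negative of its value at $k=n/2+1$, which is $O(n^{-1/2})$. For $k=n$, we have $\Psi(z_n)=n\log2$. Since $\Psi(t)\sim t^2/2$ as $t\to\infty$,

$$\beta_n-n+\tfrac12\sim\tfrac12\big(\sqrt{2\log2}-1\big)n,$$

a positive multiple of $n$, as (7) requires. The finitely many remaining pairs $(n,k)$ are covered by enlarging $C_1$ and $C_3$. □

## REFERENCES

ALFERS, D. and DINGES, H. (1984). A normal approximation for beta and gamma tail probabilities. *Z. Wahrsch. Verw. Gebiete* **65** 399–420.

BRETAGNOLLE, J. and MASSART, P. (1989). Hungarian constructions from the nonasymptotic viewpoint. *Ann. Probab.* **17** 239–256.

CARTER, A. and POLLARD, D. (2004). Tusnády's inequality revisited. *Ann. Statist.* **32** 2731–2741. arXiv:math/0508606.

FELLER, W. (1968). *An Introduction to Probability Theory and Its Applications* **1**, 3rd ed. Wiley, New York.

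FISHER, R. A. (1921). On the "probable error" of a coefficient of correlation deduced from a small sample. *Metron* **1** 3–32.

KOMLÓS, J., MAJOR, P. and TUSNÁDY, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

MASSART, P. (2002). Tusnády's lemma, 24 years later. *Ann. Inst. H. Poincaré Probab. Statist.* **38** 991–1007.

MCKAY, B. D. (1989). On Littlewood's estimate for the binomial distribution. *Adv. in Appl. Probab.* **21** 475–478.

MOLENAAR, W. (1970). *Approximations to the Poisson, Binomial and Hypergeometric Distribution Functions*. Mathematisch Centrum, Amsterdam.

OUIMET, F. (2020). An improvement of Tusnády's inequality in the bulk. arXiv:2010.15917.

PEIZER, D. B. and PRATT, J. W. (1968). A normal approximation for binomial, $F$, beta, and other common, related tail probabilities. I. *J. Amer. Statist. Assoc.* **63** 1416–1456.

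TUSNÁDY, G. (1977). A study of statistical hypotheses. Dissertation, Hungarian Academy of Sciences, Budapest. (In Hungarian.)

ZUBKOV, A. M. and SEROV, A. A. (2012). A full proof of universal inequalities for the distribution function of the binomial law. arXiv:1207.3838.
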